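\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Aharoni--Zerbib conjecture for random hypergraphs\\ of every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $r$-uniform hypergraph $G$, let $\tau(G)$ be the least number of $(r-1)$-sets such that each edge contains one of them, and let $\nu(G)$ be the largest number of edges no two of which share $r-1$ vertices. Extending Tuza's conjecture on triangles, Aharoni and Zerbib conjectured that
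\[ \tau(G)\le\ceil{(r+1)/2}\nu(G). \]
Basit and Galvin showed that the random hypergraph $H_r(n,p)$ satisfies this with high probability when $r\le5$.

We prove it for every $r$ and every $p=p(n)$. We also find the true order of magnitude: the largest value of $\tau/\nu$ for $H_r(n,p)$, over all $p$, is $\Theta(r/\ln r)$, and its leading constant is determined by the Tur\'an density of the simplex. The main ingredient is an asymptotic formula for the size of the largest partial Steiner system in a sparse random hypergraph. In the critical range this size is twice what the random greedy algorithm finds.
\end{abstract}

\section{Introduction}

Write $\nu_t(G)$ for the largest number of edge-disjoint triangles in a graph $G$, and $\tau_t(G)$ for the least number of edges whose removal makes $G$ triangle-free. Removing all edges of a largest packing shows that $\tau_t(G)\le3\nu_t(G)$. Tuza proposed that the factor $3$ can be lowered to $2$.

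\begin{conj}[Tuza~\cite{tuza}]\label{conj:tuza}
Every graph $G$ satisfies $\tau_t(G)\le2\nu_t(G)$.
\end{conj}

Haxell~\cite{haxell} obtained the factor $66/23$, which has only recently been improved (see~\cite{wang28,third}). For the random graph $G(n,p)$, Kahn and Park~\cite{kp} and Bennett, Cushman and Dudek~\cite{bcd} proved that the conjecture holds w.h.p.\footnote{That is, with probability tending to $1$ as $n\to\infty$.} for all $p$. Here we settle the corresponding question for the hypergraph version of the conjecture (Conjecture~\ref{conj:az}), in every uniformity.

\subsection{Notation and definitions}

We identify an $r$-uniform hypergraph, or \emph{$r$-graph}, with its set of edges. A \emph{face} is a set of $r-1$ vertices. Two distinct $r$-sets contain at most one common face, and they \emph{conflict} if they contain one. A \emph{matching} is a set of edges with no conflicts (a partial Steiner system), and it \emph{uses} the faces of its edges. A \emph{cover} is a set of faces such that every edge contains one of them. We write $\nu(G)$ for the largest size of a matching in $G$, and $\tau(G)$ for the least size of a cover. These are the parameters $\nu^{(r-1)}$ and $\tau^{(r-1)}$ of~\cite{az,bg}.

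\begin{conj}[Aharoni--Zerbib~\cite{az}]\label{conj:az}
Every $r$-graph $G$ satisfies $\tau(G)\le\ceil{\frac{r+1}{2}}\nu(G)$.
\end{conj}

The case $r=3$ contains Conjecture~\ref{conj:tuza}, and equality holds for the complete $r$-graph $K^r_{r+1}$. Parker~\cite{parker} verified the conjecture when $\nu\le3$. For the fractional cover number $\tau^*$, Wang~\cite{wang} proved $\tau^*\le\frac{r+1}2\nu$, and Guruswami and Sandeep~\cite{gs} proved $\tau\le(\frac r2+2\sqrt{r\ln r})\tau^*$.

Covering the complete $r$-graph is Tur\'an's problem. The ratio $\tau(K_n^r)/\binom n{r-1}$ is nondecreasing in $n$, and we denote its limit, usually written $t(r,r-1)$, by $t_r$. We put $t_1=1$. For all $r$,
\begin{equation}\label{eq:turan}
\frac1r\le t_r\le\frac4{r+1}.
\end{equation}
The lower bound is double counting. Pikhurko~\cite{pik} was the first to prove $t_r=O(1/r)$, and the stated upper bound is due to Gao, Kuang, Pikhurko and Wang~\cite[Theorem~1.1]{gkpw}.

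\subsection{Results and organization}

Let $H_r(n,p)$ contain each edge of $K_n^r$ independently with probability $p$. Basit and Galvin~\cite{bg} proved that, for $3\le r\le5$ and any $p$, it satisfies Conjecture~\ref{conj:az} w.h.p. For $r\ge6$ they obtained $\tau\le0.938\,r\nu$, and $\tau\le(1/2+\eps)r\nu$ when $r$ is large in terms of $\eps$. They left open whether the conjectured bound holds. We show that it does.

\begin{thm}\label{thm:main}
For every $r\ge3$ and every $p=p(n)$,
\[ \tau(H_r(n,p))\le\ceil{\frac{r+1}2}\nu(H_r(n,p))\quad\text{w.h.p.} \]
\end{thm}

For large $r$ the truth is not even linear in $r$. Let $\rho_r$ be the infimum of all $C$ such that, for every $p=p(n)$, we have $\tau(H_r(n,p))\le C\nu(H_r(n,p))$ w.h.p.

\begin{thm}\label{thm:ratio}
We have
\[
\liminf_{r\to\infty}\frac{\rho_r\ln r}{r}=\frac12\liminf_{r\to\infty}rt_r,
\qquad
\limsup_{r\to\infty}\frac{\rho_r\ln r}{r}=\frac12\limsup_{r\to\infty}rt_r.
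\]
In particular, by \eqref{eq:turan}, $\left(\frac12-o(1)\right)\frac r{\ln r}\le\rho_r\le(2+o(1))\frac r{\ln r}$ as $r\to\infty$.
\end{thm}

Thus finding the leading constant of $\rho_r$ is equivalent to finding that of $t_r$. Both theorems are about random hypergraphs; we do not settle Conjecture~\ref{conj:az} in general.

Write $H=H_r(n,p)$ and $N=\binom n{r-1}$. All of the difficulty lies in the range where the expected codegree $(n-r+1)p$ tends to a constant $d\in(0,\infty)$, and the next four statements assume this. We begin with matchings. For $0\le a\le1$ let
\[
\varphi(a)=-\int_0^1\ln(1-ax)\,dx=\sum_{j\ge1}\frac{a^j}{j(j+1)},
\qquad
\delta_r(a)=a\,e^{r\varphi(a)-1}.
\]
The function $\varphi$ is an increasing convex bijection of $[0,1]$, and $a/2\le\varphi(a)\le a$. As we will see, $\delta_r(a)$ is the first moment threshold for a matching that uses a proportion $a$ of the faces. A matching of nearly that size appears once $d$ exceeds this threshold by a factor independent of $r$ and $a$.

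\begin{thm}\label{thm:matching}
Let $r\ge3$ and $a,\eps\in(0,1)$.
\begin{enumerate}
\item[(i)] If $d<\delta_r(a)$, then w.h.p.\ $\nu(H)<aN/r$.
\item[(ii)] If $d\ge8\delta_r(a)/\eps$, then w.h.p.\ $\nu(H)\ge(1-\eps)aN/r$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:matching}
For every $\eps\in(0,1)$ there is $D$ such that, whenever $r\ge3$ and $rd\ge D$, w.h.p.
\[
(1-\eps)\frac{a^*N}r\le\nu(H)\le(1+\eps)\frac{a^*N}r,
\qquad\text{where } a^*=\varphi^{-1}\left(\min\left\{1,\frac{\ln(rd)}r\right\}\right).
\]
\end{cor}

When $1\ll rd\le e^{o(r)}$, this says that $\nu(H)$ is about $2N\ln(rd)/r^2$. That is twice the size of the random greedy matching used in~\cite{kp,bg}, in analogy with Frieze's theorem on independent sets in random graphs~\cite{frieze}.

For moderate $r$ we need explicit bounds. Define $\alpha_r(d),\beta_r(d)\in(0,1)$ by
\[
\alpha_r(d)=1-\big((r-1)d+1\big)^{-1/(r-1)},
\qquad
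\int_0^{1-\beta_r(d)}e^{d\,x^{r-1}}\,\mathrm{d}x=1.
\]
The first inequality below is from~\cite{bg}.

\begin{thm}\label{thm:greedy}
For $r\ge3$, w.h.p.\ $\nu(H)\ge(\alpha_r(d)-o(1))N/r$ and $\tau(H)\le(\beta_r(d)+o(1))N$.
\end{thm}

We always have $\tau(H)\le\tau(K_n^r)\le t_rN$. The next result shows that $H$ is about as hard to cover as a complete hypergraph of slightly larger uniformity as soon as $d\gg\ln r$. At that point its matchings are still very small, and this is where $\rho_r$ is asymptotically attained.

\begin{thm}\label{thm:cover}
For $r\ge4$ and any integer $j\ge1$, w.h.p.
\[ \tau(H)\ge\left(t_{r+j}-\frac{20\ln r}{jd}\right)N. \]
\end{thm}

Finally, for $r\le50$ we use the following in place of \eqref{eq:turan}. The first bound is due to de Caen, Kreher and Wiseman~\cite{dkw}. The second slightly sharpens the construction of Frankl and R\"odl~\cite{fr} and Sidorenko~\cite{sid} used in~\cite{bg}.

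\begin{prop}\label{prop:turan}
The sequence $t_r$ is nonincreasing. For odd $r\ge3$ we have $t_r\le\frac14+2^{1-r}$, and for all integers $r\ge3$ and $l\ge2$,
\begin{equation}\label{eq:sid}
t_r\le\frac1{2l}+\left(1+\frac{r-1}{2(l-1)}\right)\left(1-\frac1l\right)^{r-1}.
\end{equation}
\end{prop}

\paragraph{Conventions}
We write $s=r-1$ and $m=\binom nr$, so that $pm\sim dN/r$. Unless we say otherwise, asymptotic notation refers to $n\to\infty$ with $r$, $d$, $a$ and $\eps$ fixed.

\paragraph{Outline}
Section~\ref{sec:greedy} analyzes two greedy algorithms and proves Theorem~\ref{thm:greedy}. Section~\ref{sec:matching} treats maximum matchings, and Section~\ref{sec:covers} treats covers. Theorems~\ref{thm:main} and~\ref{thm:ratio} are deduced from these results in Appendices~\ref{app:main} and~\ref{app:ratio}.

\section{Greedy algorithms and the proof of Theorem~\ref{thm:greedy}}\label{sec:greedy}

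Let $T^d$ be the following random tree. It starts from one face, the root. Each face independently gives birth to $\Po(d)$ edges, and each of these edges brings $s$ new faces. The coupling below is proved for a single face in~\cite[Section~3]{bg}.

\begin{prop}\label{prop:coupling}
Fix a depth $k$ and a bounded number of distinct faces. Their depth $k$ neighborhoods in $H$ can be coupled with independent copies of the first $k$ generations of $T^d$ so that w.h.p.\ they agree, and no two of them share a face.
\end{prop}

\begin{proof}
Explore breadth-first. Suppose that $q$ faces have been seen when we come to process a face $\sigma$. All but at most $q$ of the $r$-sets containing $\sigma$ contain no other seen face. These $r$-sets have not been examined, and their remaining faces are new and distinct. The number of them in $H$ is $\Bin(n-O(q),p)$, which tends to $\Po(d)$ in total variation for bounded $q$. The probability that one of the exceptional $r$-sets, other than the parent of $\sigma$, lies in $H$ is at most $qp=o(1)$. The total size of the truncated trees is bounded in probability, so the claim follows.
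\end{proof}

For the \emph{greedy matching}, give the edges independent uniform labels in $[0,1]$ and scan them in increasing order, accepting each edge that conflicts with no edge accepted earlier. For the \emph{greedy cover}, label and scan the faces instead, and accept a face exactly when it is the last face of some edge that is not yet covered. The result is a cover. Its complement is a random greedy independent set, and our analysis follows the local limit method for such sets~\cite{kmms,nv}.

\begin{prop}\label{prop:greedy}
For a bounded number of distinct faces, the events that they are used by the greedy matching of $H$ are asymptotically independent, each with limiting probability $\alpha_r(d)$. The same holds for the events that they lie in the greedy cover, with $\beta_r(d)$ in place of $\alpha_r(d)$.
\end{prop}

\begin{proof}
In both algorithms, the outcome at a face depends only on what can be reached from it along paths with decreasing labels. In $T^d$ the expected number of such paths from the root to depth $k$ is at most $(sd)^k/k!$. If there is none, the first $k$ generations determine the outcome. Letting $k\to\infty$ in Proposition~\ref{prop:coupling} gives asymptotic independence, and reduces the two probabilities to a computation on $T^d$.

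For the matching, let $h(y)$ be the probability that the root is unused at time $y$. The root is used by then exactly when some child edge has a label $x\le y$ and its $s$ other faces are unused at time $x$ within their own subtrees. The number of such edges is Poisson with mean $d\int_0^yh^s$. Hence $h(y)=\exp(-d\int_0^yh^s)$, which gives $h(y)=(1+sdy)^{-1/s}$ and $1-h(1)=\alpha_r(d)$.

For the cover, let $F(y)$ be the probability that the root has label at most $y$ and is rejected. A root with label $y$ is accepted exactly when, in some child edge, all $s$ other faces have smaller labels and are rejected. Such faces are not last in that edge, so their outcomes are decided within their own subtrees. Hence $F'(y)=\exp(-dF(y)^s)$ and $F(0)=0$. Separating variables gives $\int_0^{F(1)}e^{d\,x^s}\mathrm{d}x=1$, so $1-F(1)=\beta_r(d)$.
\end{proof}

By Proposition~\ref{prop:greedy} for pairs of faces and Chebyshev's inequality, w.h.p.\ the greedy matching uses $(\alpha_r(d)+o(1))N$ faces and the greedy cover has $(\beta_r(d)+o(1))N$ faces. This proves Theorem~\ref{thm:greedy}.

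\section{Proofs of Theorem~\ref{thm:matching} and Corollary~\ref{cor:matching}}\label{sec:matching}

Fix $a\in(0,1)$, and put $k=\ceil{aN/r}$ and $Q=d/\delta_r(a)$. Then $k=o(m)$ and $pm/k\to d/a$, so Stirling's formula gives
\begin{equation}\label{eq:Q}
p^k\,\frac{m^k}{k!}\,e^{-r\varphi(a)k}=Q^ke^{o(k)}.
\end{equation}
Comparing a monotone sum with its integral shows that, uniformly for $0\le h\le k$,
\begin{equation}\label{eq:riemann}
\prod_{i=0}^{h-1}\Big((1-ai/h)^r+o(1)\Big)=e^{-r\varphi(a)h+o(k)},
\end{equation}
provided the $o(1)$ terms are uniform.

\subsection{The upper bound}

Part (i) of Theorem~\ref{thm:matching} follows from \eqref{eq:Q}, Markov's inequality and the next lemma. Its proof uses the algorithm of Kleitman and Winston~\cite{kw}. (For first moment bounds on packings of large cliques in random graphs, see~\cite{ak,gm}.)

\begin{lemma}\label{lem:count}
The number of matchings of size $k$ in $K_n^r$ is at most $\frac{m^k}{k!}e^{-r\varphi(a)k+o(k)}$.
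\end{lemma}

\begin{proof}
We encode such a matching $M$ in rounds $i=0,\dots,k-1$, starting from $A_0=K_n^r$. In round $i$, set $A=A_i$ and repeatedly inspect the edge of $A$ with the most conflicts in $A$, breaking ties by a fixed order. If it is not in $M$, delete it from $A$. If it is in $M$, \emph{select} it, delete it together with all edges conflicting with it, and call the result $A_{i+1}$. Edges of $M$ are deleted only when selected, so all $k$ rounds are completed. Let $x_i\ge0$ be the number of deletions in round $i$ before the selection. The vector $(x_0,\dots,x_{k-1})$ determines $M$.

In round $i$, the faces of the edges of $A$ lie among the $N-ri$ faces not used by previously selected edges. By Cauchy--Schwarz,
\[ \sum_{e\in A}\sum_{\sigma\subset e}\deg_A(\sigma)=\sum_\sigma\deg_A(\sigma)^2\ge\frac{r^2|A|^2}{N-ri}, \]
where $\sigma$ ranges over faces. So the selected edge has at least $r^2|A|/(N-ri)-r$ conflicts in $A$. With $\theta_i=1-r^2/(N-ri)$, this gives
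\[ |A_{i+1}|\le\theta_i(|A_i|-x_i)+r. \]
Let $\pi_i=\theta_0\cdots\theta_{i-1}=(1-ai/k)^r+o(1)$, which is bounded away from $0$ for $i\le k$. Dividing by $\pi_{i+1}$ and summing over $i$, we obtain
\[ \sum_{i<k}\frac{x_i+1}{\pi_i}\le m', \qquad\text{where } m'=m+O(k)=(1+o(1))m. \]
The unit cubes $(x_0,\dots,x_{k-1})+[0,1)^k$ of different matchings are disjoint. They all lie in the simplex $\{y\ge0:\sum_i y_i/\pi_i\le m'\}$, whose volume is $(m')^k\prod_{i<k}\pi_i/k!$. Now apply \eqref{eq:riemann}.
\end{proof}

\subsection{A well spread family of matchings}

We next find a family of matchings as large as Lemma~\ref{lem:count} allows, in which every partial matching has few completions. It is essential that the same constant $r\varphi(a)$ appears in both parts of the lemma. Bounding the number of choices at each greedy step by its worst case would lose the factor $2$ in Theorem~\ref{thm:ratio}.

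\begin{lemma}\label{lem:spread}
There is a family $\mathcal M$ of matchings of size $k$ in $K_n^r$ such that
\begin{enumerate}
\item[(a)] $|\mathcal M|\ge\frac{m^k}{k!}e^{-r\varphi(a)k-o(k)}$;
\item[(b)] uniformly for $0\le h\le k$, each set $J$ of $k-h$ edges is contained in at most $\frac{m^h}{h!}e^{-r\varphi(a)h+o(k)}$ members of $\mathcal M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a matching $J$ and an $r$-set $e$, let $n_J(e)$ be the number of faces of $e$ used by $J$, and let $A(J)=\{e\in K_n^r:n_J(e)=0\}$. Run the greedy matching algorithm on $K_n^r$, and let $M_i$ consist of the first $i$ accepted edges. Given $M_0,\dots,M_i$, the next accepted edge is uniform in $A(M_i)$.

We claim that there is $\eta=o(1)$ such that w.h.p.\ at least $k$ edges are accepted and
\begin{equation}\label{eq:flat}
\left|\frac{|\{e:n_{M_i}(e)\ge j\}|}m-\Pr\big(\Bin(r,ai/k)\ge j\big)\right|\le\eta
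\qquad(0\le i\le k,\ 0\le j\le r).
\end{equation}
Indeed, fix $c>0$ and stop the algorithm at label $c/n$. The result is the greedy matching of $H_r(n,c/n)$, which w.h.p.\ has $(\alpha_r(c)+o(1))N/r$ edges. Apply Proposition~\ref{prop:greedy} to the $2r$ faces of two non-conflicting $r$-sets. By Chebyshev's inequality, the proportion of $r$-sets with at least $j$ used faces is then w.h.p.\ $\Pr(\Bin(r,\alpha_r(c))\ge j)+o(1)$. The proportions in \eqref{eq:flat} increase with $i$, and $\alpha_r$ maps $(0,\infty)$ onto $(0,1)$. So the claim follows by taking finitely many $c$ for which the values $\alpha_r(c)$ form an arbitrarily fine grid.

Call a sequence $(M_0,\dots,M_k)$ \emph{good} if it satisfies \eqref{eq:flat}, and let $\mathcal M$ be the family of last terms of good sequences. By \eqref{eq:riemann}, each good sequence occurs with probability
\[ \prod_{i<k}|A(M_i)|^{-1}=m^{-k}e^{r\varphi(a)k+o(k)}. \]
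These probabilities sum to $1-o(1)$, and each matching ends at most $k!$ sequences. This proves (a).

For (b), we may assume that $h\ge1$. Let $J\subseteq M\in\mathcal M$. Order $M\setminus J$ uniformly at random, and let $J_i$ consist of $J$ and the first $i$ edges in this order. An $r$-set $e\notin M$ conflicts with $n_M(e)$ distinct edges of $M$, and it lies in $A(J_i)$ only if none of them is in $J_i$. This has probability at most $(1-i/h)^{n_M(e)}$, whatever $J$ is. By \eqref{eq:flat} for $M=M_k$, uniformly for $i<h$,
\[
\E|A(J_i)|\le k+\sum_{e}(1-i/h)^{n_M(e)}=m\Big((1-ai/h)^r+o(1)\Big).
\]
Now start from $J$ and, for $h$ steps or until none is left, add a uniformly random $r$-set with no used face. By Jensen's inequality and \eqref{eq:riemann}, the probability of ending at $M$ is
\[
h!\;\E\prod_{i<h}\frac1{|A(J_i)|}\ \ge\ h!\prod_{i<h}\frac1{\E|A(J_i)|}\ \ge\ \frac{h!}{m^h}\,e^{r\varphi(a)h-o(k)}.
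\]
These probabilities sum to at most $1$ over all $M\in\mathcal M$ containing $J$, and (b) follows.
\end{proof}

\subsection{The lower bound}

We prove Theorem~\ref{thm:matching}(ii), so $Q\ge8/\eps$. We use one round of the fragmentation method of~\cite{alwz,fknp}, in the planted form of Mossel, Niles-Weed, Sun and Zadik~\cite{mnsz}.

Let $Z(G)$ be the number of members of $\mathcal M$ contained in $G$, and let $\mu=\E Z(H)=|\mathcal M|p^k$. By Lemma~\ref{lem:spread}(a) and \eqref{eq:Q}, $\mu\ge Q^ke^{-o(k)}$. Choose $M\in\mathcal M$ uniformly and independently of $H$. For every $r$-graph $G$ on our vertex set,
\[ \Pr(H\cup M=G)=\frac{Z(G)}{\mu}\Pr(H=G). \]
Therefore $Z(H\cup M)\ge\mu/n$ with probability at least $1-1/n$.

Let $Z_j$ count those $M'\in\mathcal M$ with $M'\subseteq H\cup M$ and $|M'\cap M|=j$, and write $h=k-j$. By Lemma~\ref{lem:spread}(b) and $h!\ge(h/e)^h$,
\[ \E Z_j\le\binom kj\frac{(pm)^h}{h!}e^{-r\varphi(a)h+o(k)}\le\binom kj\left(\frac kh\right)^hQ^he^{o(k)}, \]
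where $(k/h)^h=1$ if $h=0$. We have $(k/h)^h\le e^j$, and $\binom kj\le(e/\eps)^j$ when $j\ge\eps k$. Since $e^2<8$,
\[ \sum_{j\ge\eps k}\E Z_j\le\mu e^{o(k)}\sum_{j\ge\eps k}\left(\frac{e^2}{\eps Q}\right)^j=\mu e^{-\Omega(k)}=o(\mu/n). \]
So w.h.p.\ some $M'\in\mathcal M$ lies in $H\cup M$ and has fewer than $\eps k$ edges in $M$. Then $M'\setminus M$ is a matching in $H$ with more than $(1-\eps)k$ edges. This completes the proof of Theorem~\ref{thm:matching}.

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
Put $L=\ln(rd)$, which we may assume is large in terms of $\eps$. Then $\delta_r(a)/d=ra\,e^{r\varphi(a)-L-1}$.

For $a=(1-\eps/2)a^*$, convexity gives $r\varphi(a)\le(1-\eps/2)L$, and $ra\le2r\varphi(a)\le2L$. So $\delta_r(a)/d\le2Le^{-\eps L/2}\le\eps/16$, and Theorem~\ref{thm:matching}(ii), with $\eps/2$, gives the lower bound.

Now let $a=(1+\eps)a^*$. If $a\ge1$, the upper bound holds because $\nu(H)\le N/r$. Otherwise convexity gives $ra\ge r\varphi(a)\ge(1+\eps)L$. So $\delta_r(a)/d\ge Le^{\eps L-1}>1$, and Theorem~\ref{thm:matching}(i) applies.
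\end{proof}

\section{Proofs of Theorem~\ref{thm:cover} and Proposition~\ref{prop:turan}}\label{sec:covers}

\subsection{From approximate covers to covers}

A family of faces that covers most $r$-sets can be turned into a genuine cover in a larger uniformity. The construction is the recursive step of Pikhurko~\cite{pik}.

\begin{lemma}\label{lem:recursion}
Let $j\ge1$. Suppose that $C$ is a set of $xN$ faces, and that at most $\eps m$ of the $r$-sets contain no member of $C$. Then $\tau(K_n^{r+j})\le(x+\eps t_j)\binom n{r+j-1}$.
\end{lemma}

\begin{proof}
Take $[n]$ as the vertex set, and let $C'$ be a smallest cover of $K_n^j$ (so $C'=\{\emptyset\}$ if $j=1$). Apply independent uniformly random permutations of $[n]$ to $C$ and to $C'$. Select an $(r+j-1)$-set if either
\begin{itemize}
\item its $r-1$ smallest elements form a member of $C$, or
\item its $r$ smallest elements contain no member of $C$, and its other $j-1$ elements form a member of $C'$.
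\end{itemize}
Each set is selected with probability at most $x+\eps t_j$. Given an $(r+j)$-set $e$, let $e_1$ be its $r$ smallest elements and $e_2$ the rest. If $e_1$ contains a member $\sigma$ of $C$, then $\sigma\cup e_2$ is selected. Otherwise $e_1\cup\sigma'$ is selected, where $\sigma'\in C'$ is contained in $e_2$. So the selected sets form a cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Put $\eps=5\ln r/d$. There are at most $(er/4)^{4N/r}\le r^{4N/r}$ sets of at most $4N/r$ faces. A set of faces that leaves more than $\eps m$ of the $r$-sets uncovered is a cover of $H$ with probability at most $e^{-\eps pm}=r^{-(5+o(1))N/r}$. Since $\tau(H)\le4N/r$ by \eqref{eq:turan}, w.h.p.\ a smallest cover of $H$ satisfies the hypothesis of Lemma~\ref{lem:recursion}. Hence $\tau(H)/N\ge t_{r+j}-\eps t_j-o(1)$, and the result follows from $t_j<4/j$.
\end{proof}

\subsection{Covers of complete hypergraphs}

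\begin{proof}[Proof of Proposition~\ref{prop:turan}]
Monotonicity is Lemma~\ref{lem:recursion} with $\eps=0$ and $j=1$.

Place the vertices independently and uniformly into blocks $V_0,\dots,V_{l-1}$, and give each vertex set $X$ an independent uniform bit $f(X)$. Call a set \emph{thick} if it meets no block in exactly one vertex. For a thick face $\sigma$, let $q(\sigma)=\sum_Xf(X)\bmod2$. Here $X$ ranges over the sets formed by choosing one of the two smallest elements of each nonempty $\sigma\cap V_i$. Given the partition, $q(\sigma)$ is a uniform bit. We use the following fact.
\begin{quote}
$(*)$ If an $r$-set $e$ is thick and $|e\cap V_i|\ge3$, then $q(e-v)=0$ for some $v\in e\cap V_i$.
\end{quote}
To see this, sum $q(e-v)$ over the three smallest $v\in e\cap V_i$. Each $f(X)$ that occurs does so exactly twice, so the three bits cannot all be $1$.

For odd $r$ take $l=2$. Select the faces that meet both blocks in an even number of vertices and either lie in one block or have $q=0$. An $r$-set $e$ meets exactly one block $V_i$ in an odd number of vertices. If this number is $1$ or $r$, then $e$ has a face inside one block. Otherwise $(*)$ applies. So we have a cover, with expected density $2^{1-s}+\frac12(\frac12-2^{1-s})=\frac14+2^{-s}$.

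For general $l$, let $g(A)$ be the number of blocks disjoint from $A$. Let $w(A)\in\{0,\dots,l-1\}$ be the residue of $w_0+\sum_ii|A\cap V_i|$ modulo $l$, where $w_0$ is an independent uniform residue. Select a face $\sigma$ if $w(\sigma)<g(\sigma)$, or if $w(\sigma)=g(\sigma)$ and $\sigma$ either is not thick or has $q(\sigma)=0$.

Let $e$ be an $r$-set. The residues $w(e)-h$ with $0\le h\le g(e)$ are distinct, so for one such $h$ the block $V_i$ with $i\equiv w(e)-h$ meets $e$. Every $v\in e\cap V_i$ then satisfies
\[ w(e-v)=h\le g(e)\le g(e-v). \]
If $|e\cap V_i|=1$, the last inequality is strict and $e-v$ is selected. If $e-v$ is not thick, it is also selected. In the remaining case $(*)$ applies. So we again have a cover. A face $\sigma$ is selected with probability
\[ \frac1l\left(\E g(\sigma)+\frac12+\frac12\Pr(\sigma\text{ is not thick})\right). \]
Since $\E g(\sigma)=l(1-1/l)^s$ and $\Pr(\sigma\text{ is not thick})\le s(1-1/l)^{s-1}$, we obtain \eqref{eq:sid}.
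\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The cases $r=3,4$ are in~\cite{bg}, so let $r\ge5$. We compare the greedy matching with the greedy cover when $d$ is small, and with a cover of $K_n^r$ when $d$ is large. The point is that these two ranges overlap. Put $\lambda_r=\ceil{(r+1)/2}$ and
\[
\gamma_r=\frac{r-\lambda_r}{\lambda_r}\le\frac s{s+2},\qquad
z_r=\begin{cases}1.2&\text{if }r\le8,\\1.7&\text{if }r\ge9,\end{cases}\qquad
w_r=1-(sz_r)^{-1/s}.
\]

\subsection{The range of the greedy cover}

\begin{lemma}\label{lem:small}
Let $r\ge5$ and $d>0$, and put $b=\lambda_r\alpha_r(d)/r$. If $\gamma_r\,b/(1-b)\le w_r$, then $\beta_r(d)<b$.
\end{lemma}

\begin{proof}
Let $u=b/(1-b)$, $x=su$ and $z=d(1-b)^s$. Since $1-\alpha_r(d)=(1-b)(1-\gamma_ru)$, the definition of $\alpha_r$ gives
\begin{equation}\label{eq:z}
sz=(1-\gamma_ru)^{-s}-(1+u)^{-s}.
\end{equation}
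Expanding the exponential,
\[
\int_0^{1-b}e^{d\,y^s}\,\mathrm{d}y=\frac{1+E_s(z)/s}{1+u},
\qquad\text{where } E_s(z)=\sum_{j\ge1}\frac{z^j}{j!\,(j+1/s)}.
\]
So it suffices to show that $E_s(z)<x$.

The function $E_s$ is increasing and convex, vanishes at $0$, and increases with $s$. Summing the series gives
\[
E_7(1.2)<1.51<\ln4.8,\qquad E_9(1.7)<2.60<\ln13.6,\qquad E_\infty(1.7)<2.82<\ln17.
\]
These cover $4\le s\le7$, $8\le s\le9$ and $s\ge10$ respectively. In each case $x_0:=E_s(z_r)$ satisfies $x_0<3$ and $e^{x_0}<sz_r$.

The hypothesis and \eqref{eq:z} give $z<z_r$, so we are done if $x\ge x_0$. Suppose that $x<x_0$, and let $y=x/(s+2)$. Then $\gamma_ru\le y\le3/(s+2)\le4/(s+4)$, and so
\[ -s\ln(1-\gamma_ru)\le s\left(y+\frac{y^2}{2(1-y)}\right)\le(s+2)y=x. \]
Also $(1+u)^{-s}\ge e^{-x}$. By \eqref{eq:z} and the convexity of $\sinh$ on $[0,\infty)$,
\[ sz\le2\sinh x\le\frac x{x_0}\,2\sinh x_0<\frac x{x_0}\,sz_r. \]
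Convexity of $E_s$ now gives $E_s(z)<(x/x_0)E_s(z_r)=x$.
\end{proof}

\subsection{The range of the Tur\'an cover}

\begin{lemma}\label{lem:large}
For every $r\ge5$ we have $\gamma_r\,t_r/(1-t_r)<w_r$.
\end{lemma}

\begin{proof}
The function $s(1-e^{-L/s})$ increases in both $s>0$ and $L>0$, so $(r-1)w_r$ increases with $r$. For even $r\ge6$ we therefore have
\[ \frac{\gamma_r}{\gamma_{r-1}}=\frac r{r+2}\le\frac{r-2}{r-1}\le\frac{w_r}{w_{r-1}}. \]
Since $t_r\le t_{r-1}$, it suffices to treat odd $r$, for which $\gamma_r=s/(s+2)$.

If $r\ge51$, then \eqref{eq:turan} gives
\[ s\gamma_r\frac{t_r}{1-t_r}\le\frac{4s^2}{s^2-4}<4.01<4.25<50w_{51}\le sw_r. \]

The remaining cases are in the table below. Each row covers the odd $r$ in a range $r_1\le r\le r_2$. The entry $t$ is the bound on $t_{r_1}$ from Proposition~\ref{prop:turan}; it uses \eqref{eq:sid} when a value of $l$ is shown. Over odd $r$, $\gamma_r$ increases and $t_r$ does not, while $w_r$ decreases for $r\ge9$. So it is enough that the fourth column is less than the fifth. Decimals are rounded up, except in the last column, where they are rounded down.
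\[
\begin{array}{|c|c|c|c|c|}\hline
r & l & t & \gamma_{r_2}t/(1-t) & w_{r_2}\\\hline
5 & & 5/16 & 0.3031 & 0.3243\\
7 & & 17/64 & 0.2713 & 0.2803\\
9 & & 65/256 & 0.2723 & 0.2783\\
11 & 3 & 0.2274 & 0.2453 & 0.2467\\
13 & 3 & 0.1975 & 0.2110 & 0.2222\\
15 & 3 & 0.1821 & 0.1949 & 0.2026\\
17 & 4 & 0.1618 & 0.1716 & 0.1865\\
19\text{--}21 & 4 & 0.1476 & 0.1575 & 0.1616\\
23\text{--}25 & 5 & 0.1277 & 0.1352 & 0.1431\\
27\text{--}31 & 5 & 0.1129 & 0.1194 & 0.1228\\
33\text{--}39 & 6 & 0.0957 & 0.1006 & 0.1038\\
41\text{--}49 & 7 & 0.0806 & 0.0842 & 0.0876\\\hline
\end{array}
\]
The inequality holds in every row.
\end{proof}

\subsection{Completing the proof}\label{app:finish}

To show that an event holds w.h.p., it is enough to show that every subsequence has a further subsequence along which it does. So we may assume that $(n-r+1)p\to d\in[0,\infty]$, and that $pm$ either is bounded or tends to infinity.

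Suppose that $d=0$, and let $X$ count the conflicting pairs of edges in $H$. Then $\tau(H)\le|H|\le\nu(H)+X$ and $\E X=o(pm)$. If $pm$ is bounded then w.h.p.\ $X=0$, and otherwise w.h.p.\ $X=o(|H|)$. In both cases $\tau(H)\le(1+o(1))\nu(H)$.

Suppose that $d=\infty$. Since $\alpha_r(c)\to1$ as $c\to\infty$, Theorem~\ref{thm:greedy} and monotonicity in $p$ give $\nu(H)\ge(1-o(1))N/r$ w.h.p. This suffices, as $\tau(H)\le t_rN\le N/2$.

Finally, let $0<d<\infty$ and $b=\lambda_r\alpha_r(d)/r$. If $\gamma_rb/(1-b)\le w_r$, then $\beta_r(d)<b$ by Lemma~\ref{lem:small}. Otherwise $t_r<b$ by Lemma~\ref{lem:large}. By Theorem~\ref{thm:greedy}, w.h.p.
\[ \tau(H)\le\big(\min\{\beta_r(d),t_r\}+o(1)\big)N<(b-o(1))N\le\lambda_r\nu(H). \]
This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:ratio}}\label{app:ratio}

Here $o_r(1)$ denotes a quantity that depends only on $r$ and tends to $0$ as $r\to\infty$. Each ``w.h.p.'' still refers to fixed $r$ and $n\to\infty$. Since $\varphi(a)\sim a/2$ as $a\to0$, Corollary~\ref{cor:matching} shows that, for $d=1/2$ and for $d=\ln^3r$, w.h.p.
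\begin{equation}\label{eq:two}
\nu(H)=(2\pm o_r(1))\frac{\ln r}{r^2}N.
\end{equation}

\subsection{The upper bound}

As in Appendix~\ref{app:finish}, we may assume that $(n-r+1)p\to d\in[0,\infty]$, and the case $d=0$ is settled there. Suppose that $0<d\le1/2$. Then w.h.p.\ $\tau(H)\le|H|\sim dN/r$. The function $\alpha_r$ is concave with $\alpha_r(0)=0$, so Theorem~\ref{thm:greedy} gives, w.h.p.,
\[
\frac{\tau(H)}{\nu(H)}\le\frac d{\alpha_r(d)}+o(1)\le\frac1{2\alpha_r(1/2)}+o(1)\le(1+o_r(1))\frac r{2\ln r}.
\]
If $d>1/2$, the lower bound in \eqref{eq:two} holds by monotonicity in $p$, and $\tau(H)\le t_rN$. Since $rt_r\ge1$, these cases together give
\begin{equation}\label{eq:upper}
\frac{\rho_r\ln r}r\le\left(\frac12+o_r(1)\right)rt_r.
\end{equation}

\subsection{The lower bound}

Take $d=\ln^3r$, and let $j$ be any integer with $r/\ln r\le j\le2r/\ln r$. By Theorem~\ref{thm:cover} and \eqref{eq:turan}, w.h.p.
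\[ \tau(H)\ge\left(t_{r+j}-\frac{20}{r\ln r}\right)N\ge(1-o_r(1))\,t_{r+j}N. \]
Dividing by \eqref{eq:two} gives
\begin{equation}\label{eq:lower}
\frac{\rho_r\ln r}r\ge\left(\frac12-o_r(1)\right)(r+j)\,t_{r+j}.
\end{equation}
Every large $r$ admits such a $j$, and every large integer can be written as such a sum $r+j$. Taking lower and upper limits in \eqref{eq:upper} and \eqref{eq:lower} proves Theorem~\ref{thm:ratio}.

\end{document}
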